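# Critical random intersection graphs with arbitrary communities: a classification of the scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the metric scaling limits of critical random intersection graphs in which the numbers of memberships, the community sizes and the graphs inside the communities are all arbitrary. Apart from two degenerate situations, every sequence in the critical window has a subsequence whose large components converge to a member of one explicit family. Distances in the limit have a Lévy–Khintchine form, and the largest communities can survive as macroscopic pieces. Cliques never produce a new limit, but other communities do, and for power-law sizes we locate the transition exactly. The proof rests on a line-breaking bijection for bipartite graphs with given degrees. We also answer a question of Wang on asymptotic equivalence with the Erdős–Rényi graph.

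## 1 Background

This paper asks how far clustering can alter the large-scale geometry of a critical random graph. The benchmark is the theorem of Addario-Berry, Broutin and Goldschmidt [2]: the rescaled components of the critical Erdős–Rényi graph converge to the *continuum Erdős–Rényi graph*. Wang [25] took up the question of clustering for the binomial random intersection graph $G(n,m,p)$. There, each of $n$ individuals joins each of $m$ communities with probability $p$, and every community is a clique. In all three clustering regimes of that model, the limit is a rescaled continuum Erdős–Rényi graph. We show how general this phenomenon is, and what replaces it when it fails.

We use the model of van der Hofstad, Komjáthy and Vadon [21]. For each $n$ there is a finite set $L$ of *individuals* and a finite set $R$ of *communities*. We call them left and right *blocks*. A block $v$ has $d_v\ge1$ *ports*, and each side has $\ell$ ports in total. The ports of a community are the vertices of a connected graph, equipped with the graph distance $\mathrm{dist}_v$. The ports of an individual are at distance zero from one another.

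Match the left ports to the right ports uniformly at random. The graph $G_n$ has vertex set $L$, and two individuals are adjacent if they occupy adjacent ports of some community. Its graph distance is denoted by $\mathrm{dist}$. When every community is a single edge, $G_n$ is the configuration model.

Sections 1.1 and 1.2 introduce the critical window and recall earlier work. The results are stated in Section 2 and proved in Section 3.

### 1.1 The critical window

Write $(x)_k$ for the falling factorial, and put
$$\nu_L=\frac1\ell\sum_{v\in L}(d_v)_2,\qquad \nu_R=\frac1\ell\sum_{v\in R}(d_v)_2 .$$
A giant component appears as $\nu_L\nu_R$ crosses $1$ [21].

We need two scales. The first, $h=h_n$, will be the order of the number of communities on a typical path in a large component. The second, $b=b_n$, will be the order of the length of that path. Set
$$\varepsilon_L=\Big(\frac{h}{\ell\nu_L}\Big)^{1/2},\qquad \varepsilon_R=\Big(\frac{h}{\ell\nu_R}\Big)^{1/2},\qquad M=\ell\varepsilon_L .$$
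For a block $v$, let $\varepsilon_v$ be $\varepsilon_L$ or $\varepsilon_R$ according to its side, and let $c_v=\varepsilon_vd_v$. Number the blocks $1,2,\dots$ by decreasing $c_v$, and write $c_i^{(n)}$ for the $i$-th value.

For the metric $\mathrm{dist}_v/b$, let $\Delta_v$ be the diameter of $v$ and let $D_v$ be the distance between a uniform pair of distinct ports ($D_v=0$ if $d_v=1$). Define
$$\Phi_n(q)=\sum_v\varepsilon_v^2(d_v)_2\,\mathbb E\big[1-e^{-qD_v}\big],\qquad q>0 .$$

Our assumptions concern the window, the degrees and the communities.

**(W)** $h\to\infty$, $\;h(\varepsilon_L+\varepsilon_R)=O(1)$, and $h(\nu_L\nu_R-1)\to\lambda\in\mathbb R$.

**(D)** $c_i^{(n)}\to c_i$ for each $i$, and $\sum_v\varepsilon_v^3(d_v)_3\to\kappa+\sum_ic_i^3<\infty$. Moreover $\kappa>0$ or $\sum_ic_i^2=\infty$.

An index $i$ with $c_i>0$ is called a *hub*.

**(C)** For each hub $i$, the rescaled distances between independent uniform ports of block $i$ converge in finite-dimensional distribution to a random pseudometric $\rho_i$ on $\mathbb N$ with values in $[0,\infty]$. For each $q>0$,
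$$\Phi_n(q)\to\varphi(q)+\sum_ic_i^2\,\mathbb E\big[1-e^{-q\rho_i(1,2)}\big]<\infty,$$
where
$$\varphi(q)=aq+\int_{(0,\infty]}(1-e^{-qr})\,\Lambda(dr),\qquad a\ge 0 .$$

Theorem 2.2 will show that these assumptions do little more than select a subsequence.

### 1.2 The continuum Erdős–Rényi graph and other known limits

The continuum Erdős–Rényi graph is also the limit of critical configuration models with finite third moment [10]. Heavy-tailed degrees lead to other limits [9, 14, 17], which are again real trees with finitely many identifications. The universality theorems of [8, 9] allow vertices to be replaced by metric spaces, provided these spaces shrink to points.

For models with communities, the sizes of critical components are known in several regimes. See [22] for hierarchical configuration models, and Clancy [16] for the present model with $|L|\asymp|R|$ under finite-third-moment or power-law assumptions.

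Macroscopic decorations have been studied on trees, in the stable looptrees of Curien and Kortchemski [18] and the decorated stable trees of Sénizergues, Stefánsson and Stufler [24]. We know of no earlier scaling limit of a critical random graph in which the communities remain visible.

## 2 Main results

Let $C_j$ be the $j$-th largest component of $G_n$. Let $x_{j,1},x_{j,2},\dots$ be independent uniform individuals of $C_j$, and let $\mu_j$ be the counting measure on $C_j$.

**Theorem 2.1 (Scaling limit).** *Assume (W), (D) and (C). Jointly in $j\ge1$ and for every $k\ge2$, the sizes $|C_j|/M$ and the matrices*
$$\big(b^{-1}\mathrm{dist}(x_{j,i},x_{j,i'})\big)_{i,i'\le k}\in[0,\infty]^{k\times k}$$
*converge in distribution to the lengths $\zeta_j$ and the matrices constructed in Section 2.3.*

*Suppose also that $\Lambda(\{\infty\})=0$ and that every $\rho_i$ is almost surely finite. Then these are the masses and sampled distances of a sequence $\mathcal G=\mathcal G(\kappa,\lambda,c,\varphi,\rho)$ of random measured metric spaces, and*
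$$\big\{(C_j,\;b^{-1}\mathrm{dist},\;M^{-1}\mu_j):j\ge1\big\}\Longrightarrow\mathcal G \tag{2.1}$$
*in the product Gromov–Prokhorov topology.*

**Theorem 2.2 (Classification).** *Take any sequence of models, and define $h$ and $b$ by*
$$\sum_v\varepsilon_v^3(d_v)_3=1,\qquad \Phi_n(1)=1 .$$
*Suppose that $h\to\infty$ and $h(\nu_L\nu_R-1)=O(1)$. Suppose also that the proportion of all ports lying in blocks of degree two is bounded away from $1$. Then every subsequence has a further subsequence along which (W), (C) and the convergences in (D) hold. Theorem 2.1 applies along it, unless $\kappa=0$ and $\sum c_i^2<\infty$.*

For the stronger topology we assume the following, for some $\eta>0$ and $C<\infty$.

**(T1)** $\sum_v\varepsilon_v^2(d_v)_2\Delta_v\le C$, and $\Delta_v\le C(c_v+1/h)^\eta$ for all $v$.

**(T2)** $\sum_{v:\,d_v\ge3}c_v^2\min(1,tc_v)\ge t^\eta/C$ for $1\le t\le h^\eta$, and at most $h^C$ blocks have $d_v\ge2$.

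**(T3)** Each hub, with its rescaled metric and the uniform probability measure, converges in the Gromov–Hausdorff–Prokhorov sense to a compact space whose measure has full support.

**Theorem 2.3 (Gromov–Hausdorff–Prokhorov convergence).** *Under (W), (D), (C) and (T1)–(T3), the spaces in $\mathcal G$ are compact and (2.1) holds in the product Gromov–Hausdorff–Prokhorov topology.*

### 2.1 When communities change the limit

**Corollary 2.4 (Cliques and the Erdős–Rényi class).** *Assume (W) and (D).*

*(i) If there are no hubs and (C) holds with $\varphi(q)=aq$, $a>0$, then $\mathcal G$ is a rescaled continuum Erdős–Rényi graph.*

*(ii) If all communities are cliques, then (C) holds with $b=h$, $\varphi(q)=q$ and $\rho_i=0$. The limit is therefore that of a configuration model with the same $(\kappa,\lambda,c)$. It is a rescaled continuum Erdős–Rényi graph if and only if there are no hubs.*

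Other communities behave differently. Let $H_k$ be connected graphs on $k$ vertices, and let $\gamma\in(0,1]$. Suppose that $k^{-\gamma}H_k$, with the uniform probability measure, converges in the Gromov–Hausdorff–Prokhorov sense to a space $\mathsf H$ that has full support and more than one point. Rings have $\gamma=1$, and hexagonal patches of the triangular lattice have $\gamma=1/2$.

**Theorem 2.5 (Transition for power-law communities).** *Fix $\alpha\in(2,3)$. Take $m\to\infty$ communities, the $j$-th being $H_{d_j}$ with $d_j=\lfloor(m/j)^{1/\alpha}\rfloor+1$. Let the individuals have bounded degrees, with $m^{1-2/\alpha}(\nu_L\nu_R-1)\to\lambda$.*

*Then (2.1) holds in the product Gromov–Hausdorff–Prokhorov topology, with $h=m^{1-2/\alpha}$, $\kappa=0$, $c_j$ proportional to $j^{-1/\alpha}$, and the following remaining parameters.*

| | $b$ | $\varphi(q)$ | hub $j$ becomes |
|---|---|---|---|
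| $\gamma<\alpha-2$ | $m^{1-2/\alpha}$ | $aq$, with $a>0$ | a point |
| $\gamma=\alpha-2$ | $m^{1-2/\alpha}\log m$ | $aq$, with $a>0$ | a point |
| $\gamma>\alpha-2$ | $m^{\gamma/\alpha}$ | $0$ | $j^{-\gamma/\alpha}\mathsf H$ |

*In the last case, every limit component contains isometric copies of $j^{-\gamma/\alpha}\mathsf H$ for infinitely many $j$.*

Thus rings give a new limit, with infinitely many cycles, for every $\alpha\in(2,3)$. Triangular patches give a new limit exactly when $\alpha<5/2$. The last row is the counterpart for critical graphs of the invariance principle in [24]. The borderline exponent in the middle row is left open there for trees.

### 2.2 Asymptotic equivalence with the Erdős–Rényi graph

In the critical window, $G(n,m,p)$ is close in total variation to the Erdős–Rényi graph of the same edge density when $m$ is a power of $n$ with exponent above $3$, and this exponent is optimal [13]. Wang [25] asked for the corresponding exponent for the largest components. It is $7/3$.

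**Theorem 2.6.** *Let $m/n\to\infty$, $p=(mn)^{-1/2}(1+\lambda n^{-1/3})$ and $p_e=1-(1-p^2)^m$. Fix $k$. The total variation distance between the $k$ largest components of $G(n,m,p)$ and those of $G(n,p_e)$, as labelled graphs, tends to $0$ if $m/n^{7/3}\to\infty$. It tends to $1$ if $m/n^{7/3}\to0$.*

### 2.3 Construction of the limit graphs

Let $W$ be a standard Brownian motion and let $\xi_i$ be independent exponential variables of rates $c_i$. Following Aldous and Limic [5], set
$$X_t=\sqrt\kappa\,W_t+\lambda t-\tfrac12\kappa t^2+\sum_ic_i\big(\mathbf 1_{\{\xi_i\le t\}}-c_it\big),\qquad \underline X_t=\inf_{u\le t}X_u .$$
An *excursion* is a maximal open interval on which $\underline X$ is constant. Rank the excursions $(g_j,g_j+\zeta_j)$ by decreasing length. Let $I_j=\{i:\xi_i\in[g_j,g_j+\zeta_j)\}$. Given $X$, let the $s_j$ be independent Poisson variables whose means are the integrals of $X-\underline X$ over the excursions.

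Given these data, the components are independent. For a component with data $(\zeta,I,s)$, put
$$\theta_0^2=\kappa/\zeta,\qquad \theta_i=c_i/\zeta\quad(i\in I).$$
The distances between $k\ge2$ samples are generated as follows.

1. A *kernel* $K$ is a connected multigraph with surplus $s$, with leaves $1,\dots,k$, and with $N$ further vertices of degree at least three. These $N$ vertices are numbered, and the $E$ edges are numbered and oriented. Each of the $N$ vertices carries a hub of $I$ or, if its degree is three, possibly the symbol $0$ instead. No hub is used twice. If the symbol $0$ is used $N_0$ times, set
$$w(K)=\frac{\theta_0^{2N_0}\prod_{i\in K}\theta_i^{\deg(i)-1}}{N!\,E!\,2^E}.$$

2. Take independent Poisson processes on $\mathbb R_+$: $\Pi_i$ of rate $\theta_i$ for $i\in I$, and $\Pi_0$ of intensity $\theta_0^2t\,dt$. Let $T$ be the earliest of the first point of $\Pi_0$, the first points of the $\Pi_i$ with $i\in K$, and the second points of the $\Pi_i$ with $i\notin K$. Sample $(K,\Pi)$ from the probability measure proportional to
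$$w(K)\,\frac{T^{E-1}}{(E-1)!}\,\mathbb P(d\Pi).$$

3. Cut $[0,T]$ at $E-1$ independent uniform points, and assign the pieces in order to the edges. The edge assigned the piece $B$ has length
$$a|B|+\sum_{(t,r)\in\mathcal P:\;t\in B}r+\sum_{i\notin K:\;\min\Pi_i\in B}\rho_i(1,2).$$
Here $\mathcal P$ is a Poisson process of intensity $dt\,\Lambda(dr)$, and $\mathcal P$ and the $\rho_i$ are independent of each other and of everything else.

4. Replace each vertex carrying a hub $i$ by the points $1,\dots,\deg(i)$ with the pseudometric $\rho_i$, one point for each incident half-edge. Record the shortest-path distances between the $k$ leaves.

The three terms in Step 3 come from the many short communities, from rare communities that are long but have few ports, and from the hubs.

### 2.4 Discussion

**The binomial model.** Join each individual to each community by a Poisson number of parallel edges with mean $-\log(1-p)$. Given the degrees, this is our uniform matching. Parallel edges are irrelevant when communities are cliques. Hence $G(n,m,p)$ is a mixture of the models considered here.

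**What is not covered.** We exclude models in which almost all ports lie in blocks of degree two. We also exclude the case $\kappa=0$, $\sum c_i^2<\infty$, which is likewise absent from [5]. Conditions (T1)–(T3) are sufficient, and we do not claim that they are necessary.

**Origins of the methods.** The exploration in Section 3.2 follows [4, 5, 16], and its path count follows [23]. The bijection in Section 3.3 is a bipartite version of the Foata–Fuchs code [1, 11]. First repeats are analysed as in Camarri and Pitman [15], and the chaining in Section 3.6 follows [3, 11]. Undecorated connected graphs with given degrees and surplus are treated in [12] by cycle-breaking.

## 3 Proof of the main results

### 3.1 A preview of the main proof

We first explore the graph to learn which blocks form each large component. Given its blocks, a component is a uniform connected matching, and we encode it exactly by two random lists of ports. The beginning of the lists describes the part spanned by the samples, and its limit is the construction of Section 2.3. The rest of the lists gives tightness.

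Throughout, $C$ is a large constant whose value may change. Put $h'=\ell\varepsilon_L\varepsilon_R=h(\nu_L\nu_R)^{-1/2}$. By (W),
$$h-h'\to\lambda/2,\qquad \ell\ge h^3/C .$$
Passing to subsequences, we may assume that each hub stays on one side, that $h\varepsilon_L\to e_L$ and $h\varepsilon_R\to e_R$, and that $\kappa=\kappa_L+\kappa_R$ splits into the contributions of the two sides.

Choose $K_n\to\infty$ so slowly that the sums used below, restricted to hubs of index at most $K_n$, converge to the corresponding series. All other blocks are called *dust*. On the dust, $\max c_v\to0$.

### 3.2 Convergence of the graph exploration process

Give each block an independent exponential clock $\xi_v$ of rate $c_v$. We couple the clocks of the hubs so that they converge to the $\xi_i$.

**Lemma 3.1.** *Let $0\le f_v\le Cc_v$ be deterministic, and suppose that the sum of $c_vf_v$ over the dust tends to $\gamma$. Then the sum of $f_v\mathbf 1_{\{\xi_v\le t\}}$ over the dust tends to $\gamma t$ in probability, locally uniformly in $t$.*

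*Proof.* The sum is monotone in $t$ and its mean tends to $\gamma t$. Its variance is at most $t\sum c_vf_v^2=o(1)$. ∎

Let $N_L(t)$ be the number of $v\in L$ with $\xi_v\le t$, and let $F_L(t)$ be the sum of $d_v-1$ over these blocks. Define $N_R,F_R$ likewise. Since $\sum_{v\in L}c_v^2=h+\ell\varepsilon_L^2=o(\ell\varepsilon_L)$, the same argument gives
$$N_L(t)/(\ell\varepsilon_L)\to t,\qquad N_R(t)/(\ell\varepsilon_R)\to t .\tag{3.1}$$
Set $X_L=\varepsilon_LF_L-\varepsilon_RN_L$ and $X_R=\varepsilon_RF_R-\varepsilon_LN_R$.

**Lemma 3.2.** *In the Skorokhod topology, $X_L$ and $X_R$ converge to independent processes with no common jump times, whose sum is $X$.*

*Proof.* For $v\in L$ let $w_v=\varepsilon_L(d_v-1)-\varepsilon_R$, so that $X_L(t)=\sum_Lw_v\mathbf 1_{\{\xi_v\le t\}}$. Expanding gives
$$\sum_Lw_vc_v=h-h',$$
$$\sum_Lw_v^2c_v=\sum_L\varepsilon_L^3(d_v)_3+h\varepsilon_L-2h\varepsilon_R+h'\varepsilon_R,$$
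$$\sum_Lw_vc_v^2=\sum_L\varepsilon_L^3(d_v)_3+2h\varepsilon_L-h\varepsilon_R-h'\varepsilon_L ,$$
and $\sum_L|w_v|c_v^2=O(1)$. In the second and third sums the dust thus contributes $\kappa_L':=\kappa_L+e_L-e_R$ in the limit. Write
$$w_v\mathbf 1_{\{\xi_v\le t\}}=w_vc_vt+w_v\big(\mathbf 1_{\{\xi_v\le t\}}-c_v(t\wedge\xi_v)\big)-w_vc_v(t-\xi_v)_+ .$$

The first terms sum to $(h-h')t\to\lambda t/2$. For a hub $i$, the other two terms converge to $c_i(\mathbf 1_{\{\xi_i\le t\}}-c_it)$. The tail of the series over hubs is uniformly small by Doob's inequality, because $\sum c_i^3<\infty$.

Over the dust, the second terms sum to a martingale with vanishing jumps and bracket tending to $\kappa_L't$. It converges to a Brownian motion of variance $\kappa_L'$ by the martingale central limit theorem [19, Theorem 7.1.4]. The third terms have mean tending to $-\kappa_L't^2/2$ and vanishing variance. Treating the two signs of $w_v$ separately, monotonicity makes this convergence locally uniform.

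The right side is symmetric, and $\kappa_L'+\kappa_R'=\kappa$. ∎

**Lemma 3.3.** *Almost surely $\underline X_t\to-\infty$, and $\underline X_t<0$ for all $t>0$. Inside each excursion $X_{t-}\wedge X_t>\underline X_t$, and the excursions have distinct lengths.*

*Proof.* By (D), $\mathbb EX_t/t\to-\infty$, while $\operatorname{Var}X_t=O(t)$. This gives the first claim.

Fix a rational $u\ge0$, and let $\tau$ be the first $t\ge u$ with $X_{t-}\wedge X_t\le\underline X_u$. On $\{\tau=\xi_i\}$, this time agrees with the corresponding time for the process without the $i$-th jump, which is independent of $\xi_i$. So $\tau$ is almost surely not a jump time, and $X_\tau=\underline X_u$.

After $\tau$, let each unused clock ring repeatedly as a Poisson process, and drop the parabolic term. This bounds the increments of $X$ from above by a Lévy process with no negative jumps, which by (D) has unbounded variation. Such a process takes negative values immediately [7, Theorem VII.1]. Hence $\underline X$ decreases immediately after $\tau$. This proves the next two claims.

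Given the past at time $u$, the variable $X_t$ has no atom for $t>u$. This is clear if $\kappa>0$. Otherwise it follows from Lévy's criterion: a convergent sum of independent discrete variables has no atom if the product of their largest atoms is zero. So $\tau$ has no conditional atom on $\{X_u>\underline X_u\}$. An excursion straddling $u$ therefore cannot have the length of an earlier one. ∎

Let $S$ be the set of blocks of $C_j$. Let $s$ be the surplus of the bipartite multigraph that the matching induces on $S$. Put
$$P_L=\sum_{v\in S\cap L}(d_v-1)=|S\cap R|+s-1,\qquad P_R=\sum_{v\in S\cap R}(d_v-1)=|S\cap L|+s-1 .$$
For $v\in S$, with $P$ taken on the side of $v$, let
$$\theta_v=h(d_v-1)/P,\qquad \theta_v'=h(d_v-2)_+/P .$$

**Proposition 3.4.** *Jointly in $j$, the triple formed by $|C_j|/M$, the set of hubs in $S$ and the surplus converges in distribution to $(\zeta,I,s)=(\zeta_j,I_j,s_j)$. The following hold jointly with this convergence.*

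**(S1)** *$P_L\sim\zeta\ell\varepsilon_R$ and $P_R\sim\zeta\ell\varepsilon_L$. The weight of each hub $i\in I$ tends to $\theta_i$, and $\sum_S\theta_v\theta_v'\to\theta_0^2+\sum_I\theta_i^2$.*

**(S2)** *$\sum_S\theta_v\mathbb E[1-e^{-qD_v}]\to\varphi(q)+\sum_I\theta_i\mathbb E[1-e^{-q\rho_i(1,2)}]$ for all $q>0$.*

*Under (T1) and (T2), the following also holds with a tight random constant $C$.*

**(S3)** *$\sum_S\theta_v\Delta_v\le C$ and $\Delta_v\le C(\theta_v+1/h)^\eta$. Moreover $\sum_S\theta_v'\min(1,t\theta_v)\ge t^\eta/C$ for $1\le t\le h^\eta$.*

*Proof.* **The exploration.** The unmatched ports of discovered blocks are called *active*. At each step take an active port, a left one if possible, and reveal its partner. If the partner is active, the edge is a *surplus edge*. Otherwise the partner lies in a new block chosen with probability proportional to its degree. We take this block to be the undiscovered one on that side with the smallest clock. When no port is active, we start a new component at the undiscovered left block with the smallest clock.

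Let $t_L,t_R$ be the clocks of the last blocks discovered on each side. Let $r$ be the number of components started and $z$ the number of surplus edges. The numbers of active ports are
$$A_L=F_L(t_L)-N_R(t_R)+r-z,\qquad A_R=F_R(t_R)-N_L(t_L)+r-z .$$
With $\bar\varepsilon=\varepsilon_L+\varepsilon_R$, it follows that
$$Y:=\varepsilon_LA_L+\varepsilon_RA_R=Z+r\bar\varepsilon,\qquad Z:=X_L(t_L)+X_R(t_R)-z\bar\varepsilon .$$
The process $Y$ is nonnegative and vanishes exactly when a component is completed. Hence $Y=Z-\min Z+O(\bar\varepsilon)$, where the minimum is over the past.

Run the exploration until one of $t_L,t_R$ exceeds a fixed $T$. Then $Y$ is bounded by the oscillations of $X_L$ and $X_R$ plus $O(\bar\varepsilon)$, so it is $O_{\mathbb P}(1)$.

Only a step that pairs a left port can create a surplus edge, and it does so with probability $(1+o(1))A_R/\ell$. By (3.1), about $\ell\varepsilon_Rt$ such steps discover a block by time $t$. Stopping when $z$ reaches a large constant shows that $z=O_{\mathbb P}(1)$, and so $r\bar\varepsilon=O_{\mathbb P}(1)$.

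Multiplying the formula for $A_L$ by $\varepsilon_L$ now gives $h(t_L-t_R)=o_{\mathbb P}(h)$. Thus $t_L-t_R\to0$ uniformly. Indexed by $(t_L+t_R)/2$, the pair $(Z,Y)$ converges to $(X,X-\underline X)$.

**Surplus edges.** The compensator of $z$ is asymptotic to $\sum(Y-\varepsilon_LA_L)/(\ell\varepsilon_R)$, summed over the steps that pair a left port. A left block is discovered only when $A_L=0$. So the terms $\varepsilon_LA_L$ contribute at most
$$\frac{\varepsilon_L^2}{h'}\Big(\sum_{v\in L\text{ discovered}}(d_v)_2+F_L(t_L)+r\Big)=o_{\mathbb P}(1).$$
The surplus edges therefore converge to a process that, given $X$, is Poisson with intensity $(X_t-\underline X_t)\,dt$.

**Components and excursions.** By Lemma 3.3, $Y$ stays positive on compact subsets of an excursion, whereas $\underline X$ decreases just outside each of its ends. So the excursions are precisely the limits of the macroscopic clock intervals occupied by components. A hub whose clock is the left end of an excursion belongs to the corresponding component, since $Y$ stays positive after its jump.

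Now (3.1) gives the sizes and the first part of (S1). In particular $h/P\sim\varepsilon_v/\zeta$ on the side of $v$. The rest of (S1) and (S2) follows from Lemma 3.1 applied to
$$f_v=\varepsilon_v^2(d_v-1)(d_v-2)\qquad\text{and}\qquad f_v=\varepsilon_v(d_v-1)\mathbb E[1-e^{-qD_v}],$$
for which $\gamma=\kappa$ and $\gamma=\varphi(q)$ respectively.

**No large component comes late.** Stop at the first completion of a component after time $T$, say at time $\tau$. What remains is a model of the same kind, with parameters $\ell',\nu_L',\nu_R'$. We have $\ell-\ell'\sim\ell\bar\varepsilon\tau$. Apply Lemma 3.1 to $f_v=\varepsilon_v^2(d_v)_2$, for which $\gamma=\kappa+2e_L+2e_R$. This gives
$$h\log(\nu_L'\nu_R')\le\lambda-\kappa T-\sum_{i:\,\xi_i\le T}c_i^2+o_{\mathbb P}(1).$$
By (D), for any $A\ge1$ the right side is below $-A$ with probability close to one if $T$ is large.

On that event, the expected number of paths that join two remaining individuals through $i$ communities is at most
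$$\ell'\nu_R'\,(\nu_L'\nu_R')^{i-1}\,(\ell')^{2i}/(\ell')_{2i}.$$
The last ratio tends to $1$ uniformly for $i\le\lceil h\log^2\ell\rceil$, because $\ell\ge h^3/C$. At this upper value the bound tends to zero, so with high probability there is no longer path.

The sum over the smaller values of $i$ is at most $(1+o(1))\ell\nu_Rh/A\sim M^2/A$. Hence a component with $\delta M$ individuals remains with probability at most $2/(A\delta^2)+o(1)$. As the excursion lengths are distinct, the ranked components correspond to the ranked excursions.

**Proof of (S3).** We have $\theta_v\asymp c_v$ if $d_v\ge2$, and $\theta_v'\asymp c_v$ if $d_v\ge3$. With high probability all clocks in $S$ are below a constant. So the upper bounds follow from (T1) and Markov's inequality.

Also with high probability, $S$ contains all blocks whose clocks lie in some interval $B$ from a fixed finite family. By (T2), the sum
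$$\sum_{v:\,d_v\ge3}c_v\min(1,tc_v)\mathbf 1_{\{\xi_v\in B\}}$$
has mean at least $t^\eta/C$. Its variance is at most $C$ times its mean. Chebyshev's inequality along $t=2^i$ gives the lower bound for all large $t$, and concavity in $t$ extends it down to $t=1$. ∎

Given the partition of the blocks into components, the matchings inside the components are independent and uniform among connected matchings. By Skorokhod's representation theorem, it remains to study a uniform connected matching of a *deterministic* set $S=S_n$. This set has surplus $s$ and satisfies (S1) and (S2), as well as (S3) for Theorem 2.3. We record that
$$P_L,P_R\ge h^2/C,\qquad\text{and}\qquad \theta_0>0\ \text{ or }\ \sum_{i\in I}\theta_i=\infty .\tag{3.2}$$

### 3.3 A line-breaking code for bipartite graphs

Let $\sigma$ be a connected partial matching with surplus $s$, on some of the blocks of $S$. A connected matching of $S$ that contains $\sigma$ is called an *extension*. It consists of $\sigma$ with trees attached.

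In an extension, each block outside $\sigma$ has a *parent port*, the one leading towards $\sigma$. Fix these parent ports. The other ports of outside blocks, together with the free ports of $\sigma$, are called *slots*. The number of left slots is
$$p_L=P_L-\sum_{v\in\sigma\cap L}(\deg_\sigma v-1).$$
Since $\sigma$ has surplus $s$, this equals the number of right blocks outside $\sigma$. The same holds for $p_R$ with the sides exchanged.

**Lemma 3.5.** *Fix an order on the left blocks outside $\sigma$. The extensions with given parent ports are in bijection with the pairs consisting of a list of the left slots and a list of the right slots, subject to one condition: at least one list begins with a slot of $\sigma$. There is no condition if a list is empty.*

*Proof.* **Encoding.** Initially the blocks of $\sigma$ are *seen*. Take the first unseen left block $w$. The path from the seen blocks to $w$ is called a *stick*, and $w$ is its *target*. Append the slots along the stick, in order, to the lists of their sides, and declare its blocks seen. Repeat until all left blocks are seen.

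All right slots have now been listed, so the unseen right blocks are leaves. Append the slots carrying them, following a fixed order of these leaves.

Call an entry *old* if its block is already seen when the entry is reached, and *new* otherwise. The first entry of a stick is old, its other entries are new, and its last entry is a right slot.

**Decoding.** While the right list is not exhausted, perform the following round. A block becomes seen as soon as it is attached.

1. If the next right entry is old, read it. Otherwise read the next left entry and the next right entry, and attach the block of the second to the first.
2. Let $w$ be the first unseen left block, and declare it seen.
3. As long as the next left and right entries both exist and are both new, read them. Attach the block of the left entry to the previous right entry, and the block of the right entry to the left entry.
4. Attach $w$ to the last right entry read.

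At the end, attach the remaining right blocks to the unread left entries, in the fixed order.

At the start of each round, one of the two next entries is old. This holds initially by hypothesis, and later by the stopping rule in Step 3. If the left list is exhausted, then all right blocks are seen and the next right entry is old. The unread right slots are as numerous as the unseen left blocks, so $w$ exists.

Thus each round builds the path from the seen blocks to $w$, and the result is an extension. The description of old entries given above shows that the two procedures are mutually inverse. ∎

Let $\Psi(\sigma)$ be the probability that two independent uniform lists satisfy the condition of the lemma. The number of extensions of $\sigma$ is then
$$p_L!\,p_R!\,\Psi(\sigma)\prod_{v\notin\sigma}d_v .\tag{3.3}$$
We shall also use two features of the code. Every old entry that is read starts a stick. The numbers of entries read from the two lists differ by at most the number of sticks.

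### 3.4 Convergence of the skeletons

Let $x_1,x_2,\dots$ be independent uniform individuals of $S$, and fix $k\ge2$. The average of $\theta_v$ over $S\cap L$ is $h/|S\cap L|\to0$. So we may condition on $x_1,\dots,x_k$ being distinct, with $\theta_{x_i}\to0$.

The *skeleton* $\sigma_k$ is obtained by repeatedly deleting leaves other than $x_1,\dots,x_k$. It contains all cycles and determines the distances between the samples.

**An exact description.** Sum (3.3) over the $(d_v)_{\deg v}$ choices of ports at each block of the skeleton. This shows that the probability of a given skeleton $\sigma$ is proportional to
$$\frac{\prod_{v\in\sigma}(d_v-1)_{\deg v-1}}{(P_L)_{P_L-p_L}\,(P_R)_{P_R-p_R}}\;\Psi(\sigma).\tag{3.4}$$
Given the skeleton, the ports it uses in each block are uniform.

To interpret (3.4), choose a uniform parent port in every block and call the other ports slots. Draw slots without replacement from two urns, one for each side. The fraction in (3.4) is the probability of a prescribed sequence of draws in which each $v\in\sigma$ occurs $\deg v-1$ times. The factor $\Psi(\sigma)$ is the probability that the next pair of draws, one from each urn, hits $\sigma$ or finds an urn empty.

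The *discrete kernel* of $\sigma$ has as vertices the samples and the $N$ other blocks of degree at least three. Its $E$ edges are the paths between them. Numbering and orienting as in Section 2.3 counts each skeleton $N!\,E!\,2^E$ times.

Fix a discrete kernel, including its blocks, and organise the draws in three stages.

- First draw $\deg v-1$ slots from each kernel block $v$. This takes $2E-(N+k)=E+s-1$ draws.
- Next, for each kernel edge whose ends lie on the same side, draw one slot from the opposite side. It gives the first inner block of that edge.
- Then draw in pairs, one slot from each side.

After the first stage, a draw *fails* if its block is in the kernel or was drawn before, or if the urn is empty. Let $J$ be the number of successful pairs before the first failure. The skeletons with this kernel correspond to successful draws together with a division of the $J$ pairs into $E$ consecutive groups, which may be empty.

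By (3.4), the total weight of these skeletons, multiplied by $h^s$, equals
$$(1+o(1))\prod_{v\in\text{kernel}}(d_v-1)_{\deg v-1}\Big(\frac hP\Big)^{\deg v-1}\cdot\;h^{1-E}\,\mathbb E\Big[\binom{J+E-1}{E-1};\ \text{stage two succeeds}\Big].\tag{3.5}$$
The expectation is over the draws that follow the first stage. The second stage succeeds with probability tending to one.

**A tail bound.** Suppose one urn holds $P'$ slots after the first stage. Its next $i$ draws all succeed with probability $Q(i)=e_i/\binom{P'}{i}$. Here $e_i$ is the $i$-th elementary symmetric polynomial in the numbers $d_v-1$ of the non-kernel blocks, padded with zeros to $P'$ variables. By Maclaurin's inequality, $Q(i)^{1/i}$ is nonincreasing.

By (S1) and (3.2), on at least one side $Q(\lceil h\rceil)$ is bounded away from $1$, uniformly in the kernel. On that side
$$Q(i)\le Ce^{-i/(Ch)} .\tag{3.6}$$
So all moments of $J/h$ are bounded, uniformly in $n$ and in the kernel.

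**The limit of the draws.** Give each slot an independent exponential clock of rate $h/P$, and draw the slots in the order of their clocks. The $i$-th draw from either urn occurs at time $i/h+o_{\mathbb P}(1)$, uniformly for $i=O(h)$. The clocks of a hub $i$ converge to the process $\Pi_i$.

Let $\tau_v<\tau_v'$ be the first two clocks of a block $v$. The distance from its parent port to its first slot is a copy of $D_v$, independent of the clocks. Let $f\ge0$ be a compactly supported step function. For a dust block $v$,
$$\mathbb E\big[e^{-f(\tau_v)D_v};\,\tau_v'>t\big]=1-(1+o(1))\Big(\theta_v\int\mathbb E\big[1-e^{-f(u)D_v}\big]du+\tfrac12\theta_v\theta_v't^2\Big)+O\big(\theta_v\theta_v'\,\mathbb E[1\wedge D_v]\big).$$
The last terms sum to $o(1)$ by (S2). By (S1) and (S2), the product over the dust tends to
$$\exp\Big(-\int\varphi(f(u))\,du-\tfrac12\theta_0^2t^2\Big),$$
with the convention $\varphi(0)=0$.

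Hence the first repeat in the dust converges to the first point of $\Pi_0$. Independently of it, the length contributed by the dust converges to the measure $a\,dt+\sum_{(t,r)\in\mathcal P}r\delta_t$. Hubs of large index are negligible, because $\sum\theta_i^2$ and $\sum\theta_i\mathbb E[1\wedge\rho_i(1,2)]$ converge.

It follows that $J/h\to T$. By (3.6), the factor $h^{1-E}\binom{J+E-1}{E-1}$ is uniformly integrable, and its limit is $T^{E-1}/(E-1)!$. The uniform division into groups converges to uniform cuts of $[0,T]$. The limiting length measure almost surely has no atom at $0$, at $T$ or at a cut. So the edge lengths converge to those of Step 3 in Section 2.3.

**The sum over kernels.** There are finitely many underlying multigraphs, and the last factor of (3.5) is bounded.

A sample of degree greater than one contributes a factor $O(\theta_{x_i})\to0$, so such kernels are negligible. At any other kernel vertex, a hub $i$ contributes $\theta_i^{\deg-1}$. The dust contributes a total of $\theta_0^2+o(1)$ if the degree is three, and $o(1)$ otherwise. Requiring dust blocks to be distinct changes this by $o(1)$.

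Distances inside a dust block of the kernel vanish in probability, since $\sum\theta_v\theta_v'\mathbb E[1\wedge D_v]\to0$ over the dust. Distances inside a hub converge by (C).

We have recovered the weights $w(K)$, and their total is positive by (3.2). Shortest-path distances are continuous functions, in $[0,\infty]$, of the finitely many lengths involved. Together with Proposition 3.4, this proves the first part of Theorem 2.1. ∎

### 3.5 Gromov–Prokhorov convergence

Apply Section 3.4 with two samples and continue drawing from the urns. The pair containing the first failure is exactly what Lemma 3.5 requires at the start of its lists. The remaining draws therefore encode the extension of $\sigma_2$. We take the targets in the order $x_3,x_4,\dots$, so that the sticks build $\sigma_3,\sigma_4,\dots$ in turn.

For a fixed kernel, the *reference law* is the law obtained from uniform lists and a uniform division into groups, without the binomial weight in (3.5). The lists are independent of $x_3,x_4,\dots$. By (3.5), (3.6) and the Cauchy–Schwarz inequality, an event whose reference probability is small uniformly in the kernel also has small true probability. Under both laws, the matching given $\sigma_k$ is a uniform extension of $\sigma_k$.

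We use the criterion of Greven, Pfaffelhuber and Winter [20]. If the sampled distance matrices converge to finite limits, then Gromov–Prokhorov convergence follows once, for every $\delta>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\min_{2\le i\le k}b^{-1}\mathrm{dist}(x_1,x_i)>\delta\Big)=0 .\tag{3.7}$$
Indeed, (3.7) says that the $\delta$-ball around a typical point is unlikely to have very small mass, which is their tightness condition.

Work under the reference law. As $n\to\infty$, the number of old entries among the first $th$ of the two lists is bounded below by a variable converging to
$$\Pi_0[0,t]+\sum_{i\notin K}\big(\Pi_i[0,t]-1\big)_+ .$$
By (3.2), this quantity divided by $t$ tends to infinity in probability as $t\to\infty$. Each old entry starts a stick, and $\sigma_k$ has fewer than $k$ sticks. So for any $\omega>0$ and large $k$, with probability close to one, $\sigma_k$ uses at most $\omega kh$ entries of each list.

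Represent each entry by a segment from the parent port of its block to the slot itself. Give it the rescaled distance between these ports, truncated at $1$, as its length. By (S2), each entry has expected length at most $C/h$. Add the boundedly many segments of the first stage. We obtain a connected metric graph that contains $x_1,\dots,x_k$, whose total length is at most $\sqrt\omega\,k$ with probability close to one when $\omega$ is small and $k$ is large.

Let $\delta<1$, and consider the samples that have no other sample within rescaled distance $\delta$. In the metric graph, the open balls of radius $\delta/2$ around them are disjoint, and each has length at least $\delta/2$. So there are at most $2\sqrt\omega\,k/\delta$ such samples.

This conclusion transfers to the true law, under which the samples are exchangeable. Letting $\omega\to0$ gives (3.7) and completes the proof of Theorem 2.1. ∎

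### 3.6 Gromov–Hausdorff–Prokhorov convergence

We assume (S3) and work under the reference law. We may take $\eta\le1/2$. Distances are rescaled by $b$. Give each port the *weight* $h/P$ of its side, and let $y_k$ be the total weight of the free ports of $\sigma_k$.

**Lemma 3.6.** *Let $k\le h^\eta$ be large and $t=k^{1/4}$. With probability at least $1-Ct^{-\eta}$, the skeleton $\sigma_k$ uses between $2th$ and $2h^{7/4}$ entries of each list, $y_k\ge t^\eta/C$, and every block outside $\sigma_k$ has $\Delta_v\le Ct^{-\eta/2}$.*

*Proof.* Consider the first $4th$ entries of each list. Count those that repeat a block, lie in the kernel, or belong to one of $x_3,\dots,x_k$. By (S1) and (3.2), the expected count is $O(t^2)$. So the count is at most $t^3$, except with probability $C/t$.

Except with probability $C/t$, at least $k/2$ distinct samples among $x_3,\dots,x_k$ avoid the kernel and the blocks of these entries.

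If $\sigma_k$ used at most $3th$ right entries, each of those samples would be the target of a stick. This would need $k/2>t^3$ old entries, which is impossible. When $3th$ right entries have been read, at most $t^3$ sticks have started, so at least $2th$ left entries have been read too. In particular, except with probability $e^{-th/C}$, the skeleton contains every block with $\tau_v\le t$.

For the upper bound, split the first $h^{7/4}$ entries on the side of (3.6) into $2h^{1/2}$ groups. By (3.6) and exchangeability, every group contains an old entry, except with probability $Ch^{1/2}e^{-h^{1/4}/C}$. More than $k$ sticks then start among these entries.

By (S3), the sum of $\theta_v'$ over kernel blocks and blocks with $\tau_v\le t$ has mean at least $t^\eta/C$. Its variance is at most $C$ times its mean. Since $\sum_{v\in\sigma_k}(\deg v-2)_+\le k+2s$, the weight $y_k$ is at least this sum minus $Ck/h$. Chebyshev's inequality gives the bound on $y_k$.

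Finally, at most $Ct$ blocks have $\theta_v\ge t^{-1/2}$. All of them lie in $\sigma_k$, except with probability $Cte^{-\sqrt t}$. Now apply (S3). ∎

For a block $w$, let $\mathrm{dep}_k(w)$ be the sum of $\Delta_v$ over the blocks outside $\sigma_k$ on the path from $w$ to $\sigma_k$.

**Lemma 3.7.** *For every $\delta>0$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\big(\max_w\mathrm{dep}_k(w)>\delta\big)=0 .$$

*Proof.* Condition on a skeleton $\sigma_k$ with the properties in Lemma 3.6, and fix $w$ outside it. Apply Lemma 3.5 to $\sigma_k$ with $w$ as the first target, exchanging the sides if $w$ is a community. Condition also on the first entry of each list. These entries and $w$ itself contribute $O(t^{-\eta/2})$ to $\mathrm{dep}_k(w)$.

Each later pair contains a free port of $\sigma_k$, and so ends the stick, with conditional probability at least $y_k/(3h)$. The stick thus has more than $h^{3/2}$ pairs with probability at most $e^{-\sqrt h}$. Until then both urns are at least half full, by (3.2). So a given community $v$ is drawn with conditional probability at most $2\theta_v/h$.

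Take $u=t^{\eta/2}/C$, so that $u\Delta_v\le1$ outside $\sigma_k$. For one such pair, let $\Delta$ be the diameter of its community. By (S3),
$$\mathbb E\big[e^{u\Delta};\ \text{the stick continues}\mid\text{past}\big]\le1-\frac{y_k}{3h}+\frac{4u}{h}\sum_v\theta_v\Delta_v\le1 .$$
The maximal inequality for the resulting supermartingale gives
$$\mathbb P\big(\mathrm{dep}_k(w)>Ck^{-\eta/16}\mid\sigma_k\big)\le C\exp\big(-k^{\eta/16}/C\big).\tag{3.8}$$

Let $k$ run through the powers of two from $k_0$ up to the largest $k_1\le h^\eta$. For $k<k_1$, apply (3.8) to $x_{k+1},\dots,x_{2k}$. For $k_1$, apply it to all blocks of degree at least two, of which there are at most $h^C$. A block of degree one has the same depth as its parent.

The total probability of failure, including that of Lemma 3.6, tends to zero as $n\to\infty$ and then $k_0\to\infty$. Since
$$\mathrm{dep}_k(w)\le\mathrm{dep}_{2k}(w)+\max_{i\le2k}\mathrm{dep}_k(x_i),$$
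we obtain $\max_w\mathrm{dep}_{k_0}(w)\le Ck_0^{-\eta/16}$ outside this event. Depths decrease with $k$, and the lemma follows. ∎

*Proof of Theorem 2.3.* Fix $\delta>0$. We show that a bounded number of samples is $C\delta$-dense, with $C$ an absolute constant. Each statement below holds with probability as close to one as desired, for large $n$, once the parameters are chosen in the order given.

Choose $k$ so that all depths are at most $\delta$. The skeleton $\sigma_k$ is a union of boundedly many paths, namely the kernel edges of $\sigma_2$ and the sticks. It uses at most $T'h$ entries of each list, for some constant $T'$. Call a block *large* if $\Delta_v>\delta$. By (T1), the large blocks belong to a fixed finite set of hubs.

Choose $\omega>0$ so that two properties hold. First, every kernel edge contains at least $\omega h$ pairs. Second, along any run of at most $2\omega h+1$ consecutive right entries of $\sigma_k$, the diameters of the blocks that are not large sum to at most $2\delta$.

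To justify the second property, cover the first $T'h$ entries by $O(T'/\omega)$ overlapping runs of length about $4\omega h$. If the sum over a run exceeds $2\delta$, then the sum of $\Delta_v\Delta_{v'}$ over pairs of its entries is at least $2\delta^2$. By (S3), the latter sum has expectation $O(\omega^2)$. So the property fails with probability $O(T'\omega/\delta^2)$.

Next choose $\omega'>0$ so that the blocks of every run of $\omega h$ pairs on one of the paths have free ports of total weight at least $\omega'$. This is possible because, for each fixed interval $B$, the sum of $\theta_v'$ over non-kernel blocks with $\tau_v\in B$ converges to
$$\theta_0^2|B|+\sum_{i\notin K}\theta_i\mathbf 1_{\{\min\Pi_i\in B\}},$$
which is almost surely positive by (3.2).

We now form a bounded family of sets $F$ of free ports. Cut each path that has at least $\omega h$ pairs into runs of between $\omega h$ and $2\omega h$ pairs. For each run without a large block, take the set of its free ports. Also cover each large block by boundedly many balls of radius $\delta$, and take the free ports in each ball. By (T3), each ball contains a fixed positive proportion of the ports of its block.

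After decreasing $\omega'$, every $F$ has weight at least $\omega'$ and diameter at most $2\delta$. Every port of $\sigma_k$ is within $C\delta$ of some $F$ or of one of $x_1,\dots,x_k$. Indeed, a run containing a large block stays close to that block, and a short stick stays close to its target or to a large block.

Since $F$ has weight at least $\omega'$, one of its ports appears within the next $T''h$ entries, for a large constant $T''$. That port starts a stick whose target is within $\delta$ of $F$, by the bound on depths. By Lemma 3.6, this target is among $x_1,\dots,x_{k'}$ for a large constant $k'$. Using the bound on depths once more, these $k'$ samples are $C\delta$-dense in the component.

This conclusion transfers to the true law. A ball that holds a fraction less than $\beta$ of the mass contains one of the $k'$ samples with probability at most $k'\beta$. So for each fixed radius, the smallest mass of a ball is bounded below in probability.

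Under this lower mass bound, Gromov–Prokhorov convergence implies Gromov–Hausdorff–Prokhorov convergence to the support of the limit, which is compact [6, Theorem 6.1]. The Gromov–Prokhorov convergence is supplied by Theorem 2.1, since (T1) makes all limiting distances finite. ∎

### 3.7 Proof of the classification and the examples

*Proof of Theorem 2.2.* We first check that $h(\varepsilon_L+\varepsilon_R)$ is bounded. On a given side, let $Z+1$ be the degree of the block of a uniform port. Then $\mathbb EZ=\nu$, and the normalisation of $h$ gives $h\varepsilon\beta\le1$, where
$$\beta=\frac{\mathbb E[Z(Z-1)]}{\nu}=\frac{\mathbb E[(Z-1)^2]}{\nu}+1-\frac1\nu\ \ge\ \nu-1 .$$
By symmetry we may pass to a subsequence with $\nu_R\ge\nu_L$ and $\nu_R\to\nu_\infty\in[1,\infty]$. Then $\varepsilon_R\le\varepsilon_L\sim\nu_R\varepsilon_R$.

If $\nu_\infty>1$, we get $h\varepsilon_L\le(1+o(1))\nu_R/(\nu_R-1)=O(1)$. If $\nu_\infty=1$, then $\varepsilon_L\sim\varepsilon_R$, and the assumption on degree two bounds $\beta$ from below on one side. In both cases (W) holds along a further subsequence.

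The $c_v$ are bounded, and the laws of the distance matrices live on a compact space. A diagonal argument provides the $c_i$ and the $\rho_i$, and $\kappa\ge0$ by Fatou's lemma.

Finally, the measures
$$\sum_{v\text{ dust}}\varepsilon_v^2(d_v)_2\,(1-e^{-r})\,\mathbb P(D_v\in dr)$$
on $[0,\infty]$ have mass at most one. Along a subsequence they converge to a measure that we write as $a\delta_0+(1-e^{-r})\Lambda(dr)$. Integrating the function $(1-e^{-qr})/(1-e^{-r})$, which extends continuously to $[0,\infty]$, gives (C). ∎

*Proof of Corollary 2.4.* For cliques and $b=h$, we have $\Phi_n(q)=h(1-e^{-q/h})\to q$, and all diameters vanish. This proves the first assertion of (ii).

For (i), multiply $h$ and $b$ by constants so that $\kappa=a=1$. The limit then depends only on $\lambda$. Consider $G(n,m,p)$ with $m=n^2$ and $p=(mn)^{-1/2}(1+\tfrac12\lambda n^{-1/3})$, represented as in Section 2.4. Its degrees are Poisson, and Chebyshev's inequality shows that our assumptions hold in probability with these parameters and $h=b=n^{1/3}$. By [25], its limit is the continuum Erdős–Rényi graph.

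Conversely, suppose the communities are cliques and there is a hub. With positive probability, that hub lies in a component of surplus zero and is the centre of a star spanned by four samples. The tree components of the continuum Erdős–Rényi graph are binary, so this cannot happen there. ∎

*Proof of Theorem 2.5.* Let $\mu=\lim m^{-1}\sum_j(d_j)_2\in(0,\infty)$. Then $\varepsilon_L\asymp\varepsilon_R\sim\mu^{-1/2}m^{-1/\alpha}$, and $h\varepsilon_R\to0$. Thus (W) and (D) hold with $c_j=\mu^{-1/2}j^{-1/\alpha}$ and $\kappa=0$.

Let $\Sigma_k$ be the sum of the distances over ordered pairs of vertices of $H_k$. Then $\Sigma_k\sim\varsigma k^{2+\gamma}$, where $\varsigma>0$ is the mean distance in $\mathsf H$. In the first two cases $\max_v\Delta_v\to0$, so
$$\Phi_n(q)\sim\frac{qh}{\mu mb}\sum_{j\le m}\Sigma_{d_j}.$$
If $\gamma<\alpha-2$, then $m^{-1}\sum_j\Sigma_{d_j}$ has a positive finite limit. If $\gamma=\alpha-2$, it is asymptotic to $\varsigma\log m$. This gives (C) in both cases.

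If $\gamma>\alpha-2$, community $j$ converges to $j^{-\gamma/\alpha}\mathsf H$. Its term in $\Phi_n(q)$ is at most $Cqj^{-(2+\gamma)/\alpha}$, which is summable. So (C) holds with $\varphi=0$.

The same estimates, together with $\Delta_j\le Cj^{-\gamma/\alpha}$, give (T1). The sum in (T2) is at least $\sum_{j\le t^\alpha}j^{-2/\alpha}/C\ge t^{\alpha-2}/C$. Condition (T3) holds by hypothesis. Theorem 2.3 now applies.

For the last assertion, the limiting probability that a hub $j\in I$ lies on $\sigma_2$ tends to zero as $j\to\infty$. So infinitely many hubs of $I$ lie on no cycle of the bipartite graph, and these are isometrically embedded. ∎

### 3.8 Proof of the asymptotic equivalence

*Proof of Theorem 2.6.* If $m/n^{7/3}\to0$, the number of triangles in the largest component of $G(n,m,p)$ tends to infinity in probability [25]. The whole of $G(n,p_e)$ has $O_{\mathbb P}(1)$ triangles. So the distance tends to $1$.

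Now let $m/n^{7/3}\to\infty$. The number of communities with at least two members is binomial, with success probability at most $(np)^2\to0$. We may replace it by a Poisson variable of the same mean, at a cost $o(1)$ in total variation.

The communities of size two then form a graph $G_0=G(n,p_0)$, where
$$p_0=1-\exp\big(-mp^2(1-p)^{n-2}\big).$$
The larger communities are independent of $G_0$. Their expected total size is $O(m(np)^3)=o(n^{1/3})$. Moreover, $0\le p_e-p_0=O(mnp^3)$, so $n^2(p_e-p_0)=o(n^{1/3})$.

Each of the two graphs is therefore obtained from $G_0$ by adding edges within an exchangeable set $U$ of vertices. This set is independent of $G_0$ and satisfies $\mathbb E|U|=o(n^{1/3})$.

The graph $G_0$ is in the critical window. By [4], its squared component sizes sum to $O_{\mathbb P}(n^{4/3})$, and its $k$ largest components have size of order $n^{2/3}$. Given $G_0$, the components meeting $U$ thus have expected total size $o_{\mathbb P}(n^{2/3})$. With high probability, the $k$ largest components of $G_0$ are untouched and remain the $k$ largest in both graphs. ∎
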